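\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}

\title{The dynamical twist as a shifted coboundary for all simple Lie algebras,
and the minimal number of Weyl pairs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the universal shifted cocycle underlying the Gervais-Neveu-Felder equation
for an arbitrary simple Lie algebra. We show that it is a shifted coboundary, with no
additional twist, if the entries of the boundary are allowed to depend on $d$ Weyl pairs.
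The number $d$ is explicit and vanishes for $sl_2$. We prove that it cannot be lowered,
and we classify all boundaries with entries in a skew field: they form one family for
each element of the Weyl group. When this group contains $-1$, we also show at the
semi-classical level that a constant twist does not lower $d$.
\end{abstract}

\section{Introduction}

The shifted coboundary equation is the universal form of the vertex-IRF transformation.
For a simple Lie algebra $\g$, it is the relation
\begin{equation}
F_{12}(x)=\Delta M(x)\;M_2(x)^{-1}\,M_1(xq^{H_2})^{-1}. \label{cob}
\end{equation}
Here $F(x)$ is the shifted cocycle of ${\cal U}_q(\g)$. It twists Drinfeld's matrix $R^D$
into the solution $R(x)=F_{21}^{-1}(x)R^DF_{12}(x)$ of the Gervais-Neveu-Felder equation
\cite{GN,Fe}. The unknown is the ``boundary'' $M(x)$, and eq.(\ref{cob}) implies
\begin{equation}
R_{12}(x)\,M_1(xq^{H_2})M_2(x)=M_2(xq^{H_1})M_1(x)\,R^D_{12}. \label{virf}
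\end{equation}

For $sl_2$, eq.(\ref{cob}) was solved by Babelon \cite{Ba}, and Babelon, Bernard and Billey
\cite{BBB} gave the interpretation of this solution in terms of quasi-Hopf algebras and
3-j symbols. The cocycle $F(x)$ was later constructed for every $\g$ \cite{ABRR,JKOS,EV}.
For the boundary, the only extension is to $sl_n$, where Buffenoir, Roche and Terras \cite{BRT}
solved a modified equation which contains the constant Cremmer-Gervais twist \cite{CG};
see also \cite{St,Kal}. Balog, D\c{a}browski and Feh\'er \cite{BDF} had found in the
classical theory that even this modified equation is special to $sl_n$. In all these works,
the entries of $M(x)$ are numbers.

In this paper we solve eq.(\ref{cob}) itself for every $\g$, with entries which are
$q$-difference operators in $d$ auxiliary variables. We determine the least possible value
of $d$, making no ansatz for $M(x)$. For $sl_2$ this value is zero, and we recover the formula of
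\cite{Ba,BBB}. We then find all the solutions with entries in a skew field.
Lastly, we bound from below the number of variables needed when a constant twist is allowed.
This last bound, unlike the other results, is proved only at the semi-classical level.

\section{Universal formulae and results}

Throughout, $q\neq0$ is a complex number which is not a root of unity, with a fixed logarithm.
We denote by $\alpha_i$ the simple roots, $P$ the weight lattice, $N$ the number of positive roots,
$\rho$ their half sum, $W$ the Weyl group and $w_0$ its longest element. Short roots have
$(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U={\cal U}_q(\g)$ has
generators $e_i,f_i,K_\lambda$ ($\lambda\in P$), with $K_i=K_{\alpha_i}$, subject to the quantum
Serre relations and
$$
K_\lambda e_i=q^{(\lambda,\alpha_i)}e_iK_\lambda,\qquad
K_\lambda f_i=q^{-(\lambda,\alpha_i)}f_iK_\lambda,\qquad
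[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
$$
The $K_\lambda$ are group-like and multiplicative in $\lambda$, and
$$
\Delta(e_i)=e_i\otimes K_i+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+K_i^{-1}\otimes f_i .
$$
The antipode is $S$, and $U^+$, $U^-$ are the subalgebras generated by the $e_i$ and by the $f_i$.
The letter $V$ denotes a finite dimensional module of type 1. Its dual $V^*$ is a right module,
and $\xi\in V^*$ has weight $\nu$ if $\xi K_\lambda=q^{(\nu,\lambda)}\xi$.

The parameter $x$ is a character $\lambda\mapsto x^\lambda$ of $P$, and $xq^\nu$ is the character
$\lambda\mapsto x^\lambda q^{(\nu,\lambda)}$. We always assume that $x$ is {\it regular}, that is,
$x^{2\alpha}\notin q^{(\alpha,\alpha)\mathbb Z}$ for all roots $\alpha$.
Let $\V_x=\la x|U^-$ be the right Verma module defined by
$$
\la x|e_i=0,\qquad \la x|K_\lambda=x^\lambda q^{(\rho,\lambda)}\la x|,
$$
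and let $m|x\ra$ denote the coefficient of $\la x|$ in $m\in\V_x$. For regular $x$, the Shapovalov
pairing $\la x|yS(u)|x\ra$ between $y\in U^-$ and $u\in U^+$ is non-degenerate \cite{DK}.
Choose a basis $y_k$ of $U^-$, with $y_0=1$ and $y_k$ of weight $-\gamma_k$, and let $u_k(x)$ be the
dual basis of $U^+$. Then
\begin{equation}
F_{12}^{-1}(x)=\phi(xq^{H_2}),\qquad \phi(x)=\sum_k u_k(x)\otimes y_k . \label{F}
\end{equation}
The symbol $H_2$ stands for the weight of the covector placed on the left of the second factor.
Up to transposition, this is the fusion matrix of \cite{EV}, that is, the cocycle of \cite{ABRR,JKOS}.

Let $\A\neq0$ be an associative algebra and $\Lambda=x_0q^P$ an orbit of regular points.
A {\it boundary over $\A$} is a family of invertible matrices
$M_V(x)\in{\rm End}(V)\otimes\A$, $x\in\Lambda$, which commutes with module maps and satisfies
eq.(\ref{cob}). In components, for $\eta$ of weight $\nu$,
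\begin{equation}
\la\xi|M_V(xq^\nu)|v\ra\,\la\eta|M_{V'}(x)|v'\ra
=\la\xi\otimes\eta|F^{-1}(x)M_{V\otimes V'}(x)|v\otimes v'\ra . \label{comp}
\end{equation}
A {\it gauge transformation} is the replacement $M(x)\to g(xq^H)M(x)g(x)^{-1}$, where $g$ is any
function from $\Lambda$ to the invertible elements of $\A$. It preserves eq.(\ref{comp}).

Our solutions are built from Kashiwara's $q$-boson algebra $\K$ \cite{Kas}. It is generated by two
families $a_i$ and $b_i$, each obeying the quantum Serre relations, with
\begin{equation}
a_jb_i-q^{(\alpha_i,\alpha_j)}b_ia_j=\delta_{ij}. \label{boson}
\end{equation}
It acts on $U^-$ from the right by $y\cdot a_i=f_iy$ and $y\cdot b_i=\partial_iy$, where
$\partial_i1=0$ and $\partial_i(f_jy)=\delta_{ij}y+q^{(\alpha_i,\alpha_j)}f_j\partial_iy$.
The constant term of $y\cdot p$ is a non-degenerate pairing between $U^-$ and the algebra defined
by the Serre relations on the $b_i$ (see \cite[Ch.~6 and 8.30]{Ja}). Let $p_k$ be the polynomials in the $b_i$
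dual to the $y_k$. Let $y\mapsto\bar y$ be the anti-homomorphism $f_i\mapsto a_i$. We define
\begin{equation}
M(x)=\sum_{j,k}x^{\gamma_k-\gamma_j}\,q^{\frac12(\gamma_k,\gamma_k)-\frac12(\gamma_j,\gamma_j)}\;
K_{\gamma_k}\,u_j(x)\,y_k\otimes p_k\,\bar y_j . \label{M}
\end{equation}
In each $V$ this sum is finite and rational in $x$. From now on $M$ denotes this element.

Let $\W_n$ be the algebra of $n$ mutually commuting Weyl pairs $X_l^{\pm1},Y_l^{\pm1}$, with
$X_lY_l=qY_lX_l$. Its Gelfand-Kirillov dimension is $\GK\W_n=2n$. We set
$$
d=\tfrac12\big(N-\dim\ker(1+w_0)\big),
$$
which takes the following values:
$$
\begin{array}{c|cccccccc}
\g & A_n & B_n,\,C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
d & \lfloor n^2/4\rfloor & n(n-1)/2 & \lfloor (n-1)^2/2\rfloor & 2 & 10 & 16 & 28 & 56
\end{array}
$$

\begin{theorem}
Eq.(\ref{M}) defines a boundary over $\K$, and there is a homomorphism $\K\to\W_d$.
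Hence, for every simple $\g$, eq.(\ref{cob}) has a solution with entries in $\W_d$,
rational in $x$ and defined at all regular points.
\end{theorem}

\begin{theorem}
If there is a boundary over $\A$, even on a single orbit $\Lambda$, then $\GK\A\ge2d$.
In particular, there is no boundary over $\W_n$ for $n<d$. Nor is there one over the skew field of
fractions of $\W_n$.
\end{theorem}

\begin{theorem}
For each $w\in W$ there is a boundary $M^w$ over a quantum torus $\T^w$, which has
$\dim\ker(1+w)$ central generators and
$$
d_w=\tfrac12\big(2N-\ell(w)-\dim\ker(1+w)\big)
$$
pairs of non-commuting ones. Every boundary over a skew field $\A$ is gauge equivalent to the image
of some $M^w$ under a homomorphism $\T^w\to\A$. The element $w$ is unique, and the homomorphism is
unique up to conjugation in $\A$. One has $d_{w_0}=d$, and $d_w>d$ for $w\ne w_0$.
\end{theorem}

For $sl_2$, put $e=E_+q^{H/2}$, $f=q^{-H/2}E_-$, and write $x$ for $x^\alpha$. With $y_n=f^n$ one finds
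$$
u_n(x)=\frac{(q-q^{-1})^nx^nq^{n^2}}{[n]!\prod_{\nu=1}^n(xq^\nu-x^{-1}q^{-\nu})}\,e^n,\qquad
p_m=\frac{q^{-m(m-1)/2}}{[m]!}\,b^m .
$$
The numbers $a=(q-q^{-1})^{-1}$ and $b=-q^{-1}$ solve eq.(\ref{boson}). With these values,
eqs.(\ref{F}) and (\ref{M}) are exactly the formulae of \cite{BBB} for $F^{-1}(x)$ and $M(x)$.
For $sl_3$ one Weyl pair is needed, and one may take
$$
a_1=X+Y^2X^{-1},\qquad a_2=Y^{-1},\qquad b_1=\frac{X^{-1}}{1-q^2},\qquad b_2=\frac{Y+X^2Y^{-1}}{1-q^2}.
$$

\section{Interpretation as 3-j symbols of Verma modules}

We first show that eq.(\ref{M}) is the matrix of the intertwiners between Verma modules.
The description of $F(x)$ by composition of intertwiners is that of \cite{EV}. What we need in addition
is a normalization in which their entries lie in $\K$. All operators act from the right, so that
products are read from left to right.

A vector $s\in V^*\otimes\V_x$ is killed by the $e_i$ if and only if
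$s(u\otimes1)=s(1\otimes S(u))$ for all $u\in U^+$. Call $\xi=s(1\otimes|x\ra)$ its leading coefficient.
Applying $|x\ra$ to this condition and using non-degeneracy, we get $s=(\xi\otimes\la x|)\phi(x)$.
Conversely, for this $s$ both $s(e_i\otimes1)$ and $s(1\otimes S(e_i))$ give $\xi ue_i$ when
$S(u)|x\ra$ is applied to the second factor, so they are equal. Hence the intertwiners
$$
\Psi^\xi_x:\ \V_{xq^\nu}\longrightarrow V^*\otimes\V_x,\qquad
\la xq^\nu|y\longmapsto(\xi\otimes\la x|)\,\phi(x)\Delta(y)
$$
correspond bijectively to the covectors $\xi$ of weight $\nu$. For $\eta$ of weight $\nu'$,
the composition of $\Psi^\xi_{xq^{\nu'}}$ with $\Psi^\eta_x$ has leading coefficient
$(\xi\otimes\eta)\phi(xq^{\nu'})$. Thus the operators obtained by evaluating the first factor of
$\Psi_x^\xi$ on $v\in V$ satisfy eq.(\ref{comp}).

We identify every $\V_x$ with $U^-$ by
\begin{equation}
y\longmapsto x^\gamma q^{\frac12(\gamma,\gamma)}\la x|y,\qquad y\ \hbox{of weight }-\gamma. \label{ident}
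\end{equation}
We also use the $q$-Taylor formula
$$
\Delta(y)=\sum_ky_kK_{\gamma_k-\gamma}\otimes(y\cdot p_k).
$$
Its terms with $y_k=f_i$ follow from the definition of $\partial_i$, and the others from coassociativity.
Put $\delta=\gamma-\gamma_k$. After the identification (\ref{ident}), the coefficient of
$\xi u_j(x)y_k\otimes y_j(y\cdot p_k)$ in $\Psi^\xi_x(y)$ is
$$
(xq^\nu)^\gamma q^{\frac12(\gamma,\gamma)}\cdot q^{-(\nu-\gamma_j+\gamma_k,\delta)}\cdot
x^{-\gamma_j-\delta}q^{-\frac12(\gamma_j+\delta,\gamma_j+\delta)}
=x^{\gamma_k-\gamma_j}q^{(\nu,\gamma_k)+\frac12(\gamma_k,\gamma_k)-\frac12(\gamma_j,\gamma_j)} .
$$
The dependence on $\delta$ has cancelled, and the operator obtained is $\la\xi|M(x)|v\ra$.

The action of $\K$ on $U^-$ is faithful. Indeed, any element of $\K$ has the form
$\sum_kp_k\overline{y'_k}$ with $y'_k\in U^-$. If $\gamma_k$ has minimal height among the indices
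with $y'_k\ne0$, this element sends $y_k$ to $y'_k$. So the $p_k\bar y_j$ form a basis of $\K$,
and eq.(\ref{comp}) holds in $\K$.

To invert $M_V(x)$, let $v_l$ be a basis of $V$, of weights $\nu_l$, and $v^l$ the dual basis.
Let $\check V$ be the dual left module for which the evaluation ${\rm ev}:\check V\otimes V\to\mathbb C$
is a module map. Then $\la{\rm ev}|M_{\check V\otimes V}(x)=\la{\rm ev}|$. Write
$\la{\rm ev}|F(x)=\sum_l\eta_l\otimes v^l$, where $\eta_l$ has weight $-\nu_l$. Eq.(\ref{comp}) gives
\begin{equation}
\sum_l\la\eta_l|M_{\check V}(xq^{\nu_l})|v^k\ra\,\la v^l|M_V(x)|v_m\ra=\delta_{km}. \label{inv}
\end{equation}
This left inverse is an inverse, because $M_V(x):\bigoplus_l\V_{xq^{\nu_l}}\to V^*\otimes\V_x$ is injective.
For a non-zero kernel would contain a non-zero vector killed by the $e_i$. Such a vector is a combination
of the $\la xq^{\nu_l}|$, and its image has a non-zero leading coefficient.
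This proves that $M$ is a boundary over $\K$.

We shall need some properties of the entries of $M$. For $x'=xq^\nu$, let $\B_{x',x}\subset\K$ be the span
of the $\la\xi|M_V(x)|v\ra$ with $\xi$ of weight $\nu$, and $V$, $v$ arbitrary. By eq.(\ref{comp}),
$\B_{x'',x'}\B_{x',x}\subset\B_{x'',x}$. The algebra $U$ acts on the operators $T:\V_{x'}\to\V_x$ by
$u\triangleright T=\sum u_{(1)}TS(u_{(2)})$, and the intertwining property reads
$$
u\triangleright\la\xi|M(x)|v\ra=\la\xi|M(x)|uv\ra .
$$
Module maps from $V$ to this space of operators are the same thing as intertwiners
$\V_{x'}\to V^*\otimes\V_x$. We obtain the following two facts (compare \cite{KST}).
\begin{itemize}
\item[(a)] $\B_{x',x}$ is the sum of the finite dimensional submodules of type 1 for $\triangleright$.
\item[(b)] The entries of the rows of weight $\nu$ of the $M_V(x)$, where $V$ runs over the irreducible
modules, form a basis of $\B_{x',x}$.
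\end{itemize}
For $\mu$ dominant, let $V^\mu$ be the irreducible module of lowest weight $-\mu$, with lowest vector
$v_\mu$ and dual covector $\xi_\mu$. Eq.(\ref{M}) shows that the {\it corner} entry is
\begin{equation}
\la\xi_\mu|M(x)|v_\mu\ra=1\ \in\ \B_{xq^{-\mu},x}. \label{corner}
\end{equation}
For $\mu=3\rho$, the entry $\la\xi_\mu|M(x)|e_iv_\mu\ra$ is a non-zero multiple of $b_i$.
For $\mu=3\rho+\alpha_i$, which is dominant, and $\xi\neq0$ of weight $-3\rho$, the entry
$\la\xi|M(x)|v_\mu\ra$ is a non-zero multiple of $a_i$. Hence:
\begin{itemize}
\item[(c)] $1,a_i,b_i\in\B_{xq^{-3\rho},x}$ for all $x$. A polynomial of degree at most $n$ in the $a_i,b_i$
therefore lies in $\B_{xq^{-3n\rho},x}$ for all $x$.
\end{itemize}

Let now $M'$ be any boundary over $\A$. By (b), there are linear maps
$$
\pi_{x',x}:\B_{x',x}\to\A,\qquad \la\xi|M(x)|v\ra\longmapsto\la\xi|M'(x)|v\ra\qquad(x,x'\in\Lambda).
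$$
They respect products, since $M$ and $M'$ both obey eq.(\ref{comp}). Also $\pi_{x,x}(1)=1$, since this
element is an invertible idempotent. The corners of $M'$ are $c_\mu(x)=\pi_{xq^{-\mu},x}(1)$.
By eq.(\ref{corner}), $\B_{x',x}\subset\B_{x'q^{-\mu},xq^{\mu'}}$ for $\mu,\mu'$ dominant, and
\begin{equation}
\pi_{x'q^{-\mu},xq^{\mu'}}(T)=c_\mu(x')\,\pi_{x',x}(T)\,c_{\mu'}(xq^{\mu'}),\qquad T\in\B_{x',x}. \label{shift}
\end{equation}
These inclusions make the $\B_{x',x}$ a directed family. By (c), its union is $\K$.

\section{Reduction to Weyl pairs}

Let $\N\subset\K$ be the subalgebra generated by the $a_i$, graded by $|a_i|=\alpha_i$.
As recalled in the Appendix, the graded prime ideals $I_w$ of $\N$ are labelled by $w\in W$, and $\N/I_w$
has a localization $\T_w$ which is a quantum torus. In particular $\N\subset\T_1$. The torus $\T_1$
contains a central monomial $\zeta$ whose degree is a positive multiple of $\rho$.

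If $\K$ is filtered by the degree in the $b_i$, the associated graded algebra is a product of two
$q$-commuting copies of $\N$, so it embeds in a quantum torus. Hence $\K$ is a domain. Its basis
$p_k\bar y_j$ shows that it has polynomial growth, so it has a skew field of fractions \cite{KL}.
We compute in this skew field, which contains $\T_1$.

For homogeneous $t\in\T_1$, put $\sigma_i(t)=q^{(\alpha_i,|t|)}t$ and
\begin{equation}
D_i(t)=tb_i-b_i\sigma_i(t). \label{D}
\end{equation}
Then $D_i(tt')=tD_i(t')+D_i(t)\sigma_i(t')$ and $D_i(\bar y)=\overline{\partial_iy}$.
So $D_i$ preserves $\T_1$ and lowers degrees by $\alpha_i$. A standard argument shows that it is inner:
the identity $D_i(t\zeta)=D_i(\zeta t)$ gives
$$
D_i(t)=t\epsilon_i-\epsilon_i\sigma_i(t),\qquad
\epsilon_i=\frac{\zeta^{-1}D_i(\zeta)}{1-q^{(\alpha_i,|\zeta|)}}\ \in\T_1 .
$$
Therefore
\begin{equation}
b_i=\epsilon_i+z_i,\qquad t\,z_i=q^{(\alpha_i,|t|)}z_i\,t\quad\hbox{for homogeneous }t\in\T_1 . \label{split}
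\end{equation}

Let $\Sigma$ be one of the Serre polynomials, of degree $\beta$. Since
$\epsilon_jz_i=q^{-(\alpha_i,\alpha_j)}z_i\epsilon_j$, we have
\begin{equation}
\Sigma(\epsilon+z)=\Sigma(\epsilon)+\Sigma(z). \label{add}
\end{equation}
This is the identity which makes the coproduct compatible with the Serre relations \cite[4.10]{Ja}.
The left hand side vanishes. Conjugation by $\zeta$ fixes $\Sigma(\epsilon)$ and multiplies $\Sigma(z)$
by $q^{(\beta,|\zeta|)}\ne1$. Hence both terms vanish, and the $\epsilon_i$ obey the Serre relations.

We define $\T^w=\T_1\otimes\T_w$, with the rule $tt'=q^{(|t|,|t'|)}t't$ for homogeneous $t\in\T_1$ and
$t'\in\T_w$. Let $z_i^w$ be the image of $a_i$ in the second factor. By eqs.(\ref{split}) and (\ref{add}),
$$
\chi_w:\ \K\to\T^w,\qquad a_i\mapsto a_i,\qquad b_i\mapsto\epsilon_i+z^w_i
$$
is a homomorphism, and $M^w=\chi_w(M)$ is a boundary over $\T^w$. We show in the Appendix that $\T^w$
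has the form stated in Theorem 3 and maps to $\W_{d_w}$. For $w=w_0$ we have $z_i^w=0$, $\T^{w_0}=\T_1$
and $d_{w_0}=d$. This completes the proof of Theorem 1.

Notice that $\zeta^nb_i\zeta^{-n}=\epsilon_i+q^{n(\alpha_i,|\zeta|)}z_i$. So for $|q|<1$,
$$
M^{w_0}(x)=\lim_{n\to\infty}\zeta^nM(x)\zeta^{-n}.
$$
The minimal boundary is thus the limit of the 3-j symbols far from the vacuum. For $sl_2$ this is the
limit of infinite magnetic number which appears in \cite{BBB}.

\section{The minimal number of Weyl pairs}

Let $M'$ be an arbitrary boundary over $\A$. The first step towards Theorem 2 is that
{\it no corner $c_\mu(x)$ of $M'$ vanishes}.

Consider $L=(R^D_{21}R^D_{12})^{-1}$, with its first factor evaluated in $V^\lambda$, $\lambda$ dominant.
It commutes with $\Delta(U)$, so its entries $L_{\eta,v}\in U$ satisfy
\begin{equation}
u\triangleright L_{\eta,v}=\sum L_{\eta S(u_{(1)}),\,u_{(2)}v}. \label{L}
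\end{equation}
The same holds for $L^{-1}$. By (a), the entries of $L^{\pm1}$, acting on any $\V_{x}$, belong to
$\B_{x,x}$. The triangular form of $R^D$ gives $L_{\xi_\lambda,v_\lambda}=K_{2\lambda}$. These are the
well known locally finite elements of \cite{JL}. In particular $k=K_{2\rho}$ belongs to every $\B_{x,x}$.
So does $E_i=ke_iK_i^{-1}$, which is a multiple of $e_i\triangleright k$.

Put $x'=xq^{-\mu}$ and let $C:\V_{x'}\to\V_x$ be the corner (\ref{corner}). Let ${\cal J}_{x''}$ be the
span of $\B_{x',x'}\,C\,\B_{x,x''}$. For a weight vector $T$, we have $e_i\triangleright T=[e_i,T]K_i^{-1}$, and
the $K_\lambda$ commute with $T$ up to scalars. Hence $k^{n+1}(e_i\triangleright T)$ is a linear combination of
$E_ik^nT$ and $k^nTE_i$. Starting from $T=C$, we find by induction that
$$
k^n\la\xi_\mu|M(x)|v\ra\in{\cal J}_x\qquad\hbox{for all }v\in V^\mu
$$
when $n$ is large. By eq.(\ref{inv}), the column of $M(x)^{-1}$ labelled by $v_\mu$ has its entries in
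$\B_{x,x'}$. Multiplying by this column, we get $K_{2n\rho}\in{\cal J}_{x'}$.

Now ${\cal J}_{x'}$ is stable under $f_i\triangleright$, because $C$ is a weight vector with
$f_i\triangleright C=0$. By eq.(\ref{L}), with $\lambda=n\rho$, it contains the whole column
$L_{\eta,v_\lambda}$. Multiplying on the left by $L^{-1}$, we get $1\in{\cal J}_{x'}$. Applying $\pi$,
we conclude that $c_\mu(x)$ generates the unit ideal of $\A$, so it is not zero.

The second step is to consider
$$
{\cal I}=\bigcup_{x',x\in\Lambda}\ker\pi_{x',x}\ \subset\K .
$$
By eq.(\ref{shift}) this union is directed, and by (c) it is a two-sided ideal. It does not contain $1$.
Otherwise $\pi_{x',x}(1)$ would vanish for some pair with $x'=xq^{-\mu}$, $\mu$ dominant, contradicting the first step.

The ideal ${\cal I}_0={\cal I}\cap\N$ contains no non-zero homogeneous element. Indeed, by eq.(\ref{D}),
the $D_i$ send the homogeneous elements of ${\cal I}_0$ into ${\cal I}_0$. By non-degeneracy, a suitable
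product of the $D_i$ sends any non-zero homogeneous element to a non-zero scalar.

The torus $\T_1$ is a Noetherian Ore localization of $\N$ at non-zero homogeneous elements. Hence ${\cal I}_0\T_1$
is a two-sided ideal \cite[2.1.16]{MR}, and it is proper. By the Appendix, it lies in the kernel of a projection
$p:\T_1\to\T'$ onto a quantum torus in $2d$ variables, and $p$ is injective on each homogeneous component.
Put ${\cal S}=\B_{x,x}\cap\N$. On this algebra the kernel of $\pi_{x,x}$ is contained in that of $p$, so
$$
\GK\A\ \ge\ \GK p({\cal S}).
$$

It remains to see that $p({\cal S})$ is large. Let $h=\la\xi|M(x)|v_{3\rho}\ra$, where $\xi\neq0$ has weight $3\rho$,
the highest weight of $V^{3\rho}$. By eq.(\ref{M}) and (b), $h$ is a non-zero homogeneous element of $\N$,
so $p(h)\ne0$. Moreover $h\in\B_{xq^{3\rho},x}$, and (c) shows that $h$ and $a_ih$ belong to $\cal S$.
The algebra $p({\cal S})$ is a domain of polynomial growth, so it has a skew field of fractions.
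This skew field contains the $p(a_i)$, hence all of $\T'$. The leading exponents of the elements of
$p({\cal S})$ therefore generate the group $\mathbb Z^{2d}$. Choose $2d$ elements with linearly independent
leading exponents. The ordered monomials in these elements are linearly independent, so
$\GK p({\cal S})\ge2d$.

This proves Theorem 2, except for its last sentence, which we obtain in the next section.

\section{Classification of the boundaries}

Suppose now that $\A$ is a skew field. The corners of $M'$ are then invertible, and they satisfy
$c_{\mu'}(xq^{-\mu})c_\mu(x)=c_{\mu+\mu'}(x)$. For $x\in\Lambda$, choose dominant $\mu,\mu_0$ with
$xq^{-\mu}=x_0q^{-\mu_0}$, and put $g(x)=c_{\mu_0}(x_0)^{-1}c_\mu(x)$. This does not depend on the choice,
and $g(xq^{-\mu})c_\mu(x)=g(x)$ for all dominant $\mu$. After the gauge transformation $g$, all the corners
are equal to $1$. By eq.(\ref{shift}), the maps $\pi_{x',x}$ are then the restrictions of a single map
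$\pi:\K\to\A$. It is a homomorphism by (c), and $M'=\pi(M)$.

As in the previous section, $\pi$ kills no non-zero homogeneous element of $\N$. Its restriction to $\N$
therefore extends uniquely to $\T_1$. Put $Z_i=\pi(b_i)-\pi(\epsilon_i)$. Then
$\pi(a_j)Z_i=q^{(\alpha_i,\alpha_j)}Z_i\pi(a_j)$, so the $Z_i$ commute with $\pi(\T_1)$ as in
eq.(\ref{split}). By eq.(\ref{add}), they obey the Serre relations.

Consider the homomorphism $\N\to\A$, $a_i\mapsto Z_i$. Its kernel is prime, since $\A$ is a domain.
It is also graded, because conjugation by $\pi(a_j)$ acts on the image of the component of degree $\beta$ by
$q^{(\alpha_j,\beta)}$, and these numbers determine $\beta$. So the kernel is one of the $I_w$, and
the homomorphism extends to $\T_w$. Together with $\pi|_{\T_1}$, this gives $\theta:\T^w\to\A$ with
$\pi=\theta\circ\chi_w$. Hence $M'=\theta(M^w)$.

For uniqueness, notice that the corners of any $\theta(M^w)$ are equal to $1$. A gauge transformation between
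two such boundaries is thus constant. By (c), the gauge class determines $\theta\circ\chi_w$ up to
conjugation. This homomorphism determines $\theta$ on $\T_1$, and then the elements $\theta(z_i^w)$.
The kernel of $a_i\mapsto\theta(z_i^w)$ is graded, and a proper ideal of $\T_w$ contains no non-zero
homogeneous element. So this kernel is exactly $I_w$. This determines $w$, and then $\theta$ on $\T_w$.
Together with the inequality $d_w>d$ of the Appendix, this proves Theorem 3.

Finally, let $\A$ be the skew field of fractions of $\W_n$. Taking leading monomials, $\theta$ gives a map from
the lattice of exponents of $\T^w$ to that of $\W_n$. This map preserves the skew forms which define the
commutation relations. Comparing their ranks, we get $n\ge d_w\ge d$. This completes the proof of Theorem 2.

The numbers $2d_w$ are known in Poisson geometry. They are the ranks of the standard Poisson structure of a
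regular conjugacy class along its intersections with the cells $BwB_-$ \cite{EL,Lu}.
This picture guided our computation, but the proofs do not use it.

\section{Application to the equation with a constant twist}

The equation solved for $sl_n$ in \cite{BRT} is
\begin{equation}
F_{12}(x)=\Delta M'(x)\;J\;M'_2(x)^{-1}M'_1(xq^{H_2})^{-1}, \label{twisted}
\end{equation}
where $J$ is a constant cocycle. In that case a suitable $J$ removes all the Weyl pairs.
We now ask how many it can remove for the other Lie algebras.

In this section $q=e^\hbar$ is formal, and $J=1+O(\hbar)$ is any cocycle. The algebra $\A$ is a star product
algebra on a complex Poisson manifold $X$, with $[f,f']=2\hbar\{f,f'\}+O(\hbar^2)$. We assume that $M'(x)$
solves eq.(\ref{twisted}) over $\A$, and is holomorphic in $x$ on an open set where all $x^{2\alpha}\ne1$.
The case where $X$ is a point is the problem of \cite{BDF}.

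\begin{theorem}
If $w_0=-1$, that is, for $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$, $E_8$, the Poisson structure of $X$
has rank at least $2d$ everywhere, whatever $J$ is. For $D_{2n+1}$ the rank is at least $2(d-2)$,
and for $E_6$ it is at least $20$.
\end{theorem}

Write $J_{21}^{-1}R^DJ=1+2\hbar r+\cdots$ and $R(x)=1+2\hbar r(x)+\cdots$, and regard $r$ and $r(x)$ as
operators on $\g$. Then $r$ solves the classical Yang-Baxter equation, with $r+r^*=1$. The operator $r(x)$
preserves the Cartan subalgebra $\h$ and is equal to $(1-\Ad x^2)^{-1}$ on $\h^\perp$ \cite{ABRR,EV}.
Modulo $\hbar$, $M'(x)$ is group-like, so it is a map $m$ from $X$ to the simply connected group $G$.
Expand the twisted form of eq.(\ref{virf}) to first order, and apply covectors $\xi,\eta$ of weight zero.
The shifts drop out, and we get
$$
\la\xi\otimes\eta|\{m_1,m_2\}=\la\xi\otimes\eta|\,\big(r'-r(x)\big)\,m_1m_2,\qquad r'=m_1m_2\,r\,(m_1m_2)^{-1}.
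$$
The rows of weight zero span the functions on the quotient of $G$ by its Cartan subgroup. Hence the rank of
$X$ is at least the rank of the skew form $r'-r(x)$ on $\h^\perp$. An element $y$ of the kernel of this form
satisfies $(1-\Ad x^2)r'y=y$. Therefore
$$
{\rm rank}\,X\ \ge\ 2N-\dim(\mathfrak l\cap\g_\Delta),\qquad
\mathfrak l=\big\{\big(r'y,\ \Ad x^{-2}(r'-1)y\big):\ y\in\g\big\},
$$
where $\g_\Delta$ is the diagonal of $\g\oplus\g$.

Let $\tau$ be an isometry from a set $\Gamma$ of simple roots to another one. A Lagrangian subalgebra of
$\g\oplus\g$ is of type $(\Gamma,\tau)$ if, up to $G\times G$, it lies in
$\mathfrak p_\Gamma\oplus\mathfrak p^-_{\tau\Gamma}$ and contains the two nilradicals and the graph of $\tau$
on the semisimple part of the Levi factor. We use two known facts.
By Belavin and Drinfeld \cite{BD}, $\mathfrak l$ is of a type $(\Gamma,\tau)$ in which no non-empty subset of
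$\Gamma$ is stable under $\tau$. By Evens and Lu \cite[Sect.~2]{EL}, the closure of its $G\times G$ orbit
consists of subalgebras of types $(\Theta,\tau|_\Theta)$, with $\Theta\subset\Gamma$.

By Borel's fixed point theorem, the closure of the orbit of $\mathfrak l$ under the diagonal subgroup contains
a subalgebra $\mathfrak l_0$ normalized by the diagonal Borel subgroup. Let $(\Theta,\tau|_\Theta)$ be its type.
The two parabolic subalgebras of $\mathfrak l_0$ are the normalizers of its two projections, so they are standard.
They are therefore $\mathfrak p_\Theta$ and $\mathfrak p_{-w_0\tau\Theta}$. Up to inner automorphisms, the isomorphism
between their semisimple Levi quotients is $w_0w_{\tau\Theta}\tau$, where $w_\Theta$ denotes the longest element
associated with $\Theta$. This isomorphism commutes with the Cartan subgroup, so it preserves each root space.
Hence $\tau=w_0w_\Theta$ on $\Theta$. By semicontinuity,
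$\dim(\mathfrak l\cap\g_\Delta)\le\dim(\mathfrak l_0\cap\g_\Delta)\le\dim\mathfrak p_\Theta$. Thus
$$
{\rm rank}\,X\ \ge\ N-\dim\h-N_\Theta ,
$$
where $N_\Theta$ is the number of positive roots of $\Theta$, and where $w_0w_\Theta$ leaves no non-empty subset of
$\Theta$ stable. There are three cases.
\begin{itemize}
\item If $w_0=-1$, then $\Theta$ itself is stable, so it is empty. The bound is $2d$.
\item For $D_{2n+1}$, the map $-w_0$ exchanges the two spin nodes and fixes the others. A component of $\Theta$
containing no spin node, or both, is stable. So is the pair of spin nodes if they lie in different components.
Thus $\Theta$ is empty or a chain ending at one spin node. The interior of this chain is stable, so
$N_\Theta\le3$. The bound is $2d-4$.
\item For $E_6$, if $N_\Theta>10$ then $\Theta$ contains $D_4$, or is $A_5$, or is $A_4\times A_1$. A stable subset
is given, respectively, by the branch node, by $\Theta$ itself, and by the three end nodes of $E_6$.
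So $N_\Theta\le10$, and the bound is $20$.
\end{itemize}
This proves Theorem 4. We have not proved the corresponding bounds for eq.(\ref{twisted}) at a numerical
value of $q$, nor that the bounds for $D_{2n+1}$ and $E_6$ are attained.

\section{Appendix}

We collect here the facts on quantum tori which were used above.
Given roots $\beta_1,\dots,\beta_n$, let $\T(\beta_1,\dots,\beta_n)$ be the algebra generated by
$t_1^{\pm1},\dots,t_n^{\pm1}$ with
$$
t_kt_l=q^{(\beta_k,\beta_l)}t_lt_k\quad(k<l),\qquad |t_k|=\beta_k .
$$
Its monomials satisfy $t^mt^{m'}=q^{\omega(m,m')}t^{m'}t^m$, where $\omega$ is an integral skew form on $\mathbb Z^n$.

{\it Over $\mathbb Q$, the degree map is an isomorphism from $\ker\omega$ onto
$\ker(1+s_{\beta_1}\cdots s_{\beta_n})$.} For subwords of reduced words this is in \cite{DP,BCL}, and the general
case is no harder. For $m\in\mathbb Q^n$, put
$$
\lambda_k=\sum_{l>k}m_l\beta_l-\sum_{l\le k}m_l\beta_l .
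$$
Then $\lambda_0=-\lambda_n$ is the degree of $m$, and $\lambda_{k-1}-\lambda_k=2m_k\beta_k$.
The condition $m\in\ker\omega$ reads $(\beta_k,\lambda_{k-1}+\lambda_k)=0$, that is,
$\lambda_k=s_{\beta_k}\lambda_{k-1}$ for all $k$. So $m$ is determined by $\lambda_0$, and the only
constraint on $\lambda_0$ is $s_{\beta_n}\cdots s_{\beta_1}\lambda_0=-\lambda_0$.

The normal form of $\omega$ gives a factorization $\T={\cal Z}\otimes\T'$. The centre ${\cal Z}$ is the ring of Laurent
polynomials with exponents in $\ker\omega$. The torus $\T'$ is generated by $n'$ mutually commuting pairs with
$X'_lY'_l=q^{m_l}Y'_lX'_l$, $m_l\ge1$, where
$$
2n'=n-\dim\ker(1+s_{\beta_1}\cdots s_{\beta_n}).
$$
It embeds in $\W_{n'}$ by $X'_l\mapsto X_l^{m_l}$, $Y'_l\mapsto Y_l$. Since $q$ is not a root of unity, $\T'$ is simple
with centre $\mathbb C$. The maximal ideals of $\T$ are therefore the kernels of the projections $p:\T\to\T'$ defined
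by the characters of ${\cal Z}$. The degree map is injective on $\ker\omega$, so each $p$ is injective on every
homogeneous component. In particular, a proper ideal contains no non-zero homogeneous element.

Leading monomials are taken for the lexicographic order on the exponents. They are multiplicative, and so extend
to the multiplicative group of the skew field of fractions.

Now let $\beta_1,\dots,\beta_N$ be the positive roots, in the order defined by a reduced word for $w_0$.
We use the following theorem of Cauchon \cite{Ca} and M\'eriaux-Cauchon \cite{MC}, valid whenever $q$ is not a root of unity;
see also \cite{BCL,GY}.

{\it The graded prime ideals $I_w$ of $\N$ are labelled by $w\in W$, with $I_1=0$ and $I_{w_0}$ generated by the $a_i$.
For each $w$ there is a reduced subword with product $w$, occupying a set of positions $D(w)$, such that the
localization of $\N/I_w$ at an Ore set of non-zero homogeneous elements is the graded torus
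$\T_w=\T(\beta_k:\ k\notin D(w))$.}

The ordered product of the $s_{\beta_k}$, $k\notin D(w)$, is $ww_0$. Indeed, multiplying $w_0$ on the left by this
product deletes the corresponding letters. For $\T_1$ the product is $w_0$. Since $w_0\rho=-\rho$, we obtain the
central monomial $\zeta$ of Section 4.

The torus $\T^w$ is associated with the sequence $\beta_1,\dots,\beta_N$ followed by the $\beta_k$, $k\notin D(w)$.
This sequence has $2N-\ell(w)$ terms, and the product of its reflections is $w_0ww_0$, which is conjugate to $w$.
This gives the numbers of generators in Theorem 3, and a homomorphism $\T^w\to\W_{d_w}$.

Finally, let $w\ne w_0$, and write $w=s_{i_k}\cdots s_{i_1}w_0$ with $k=N-\ell(w)$. If $s_iw_0\lambda=-\lambda$, then
$(1+w_0)\lambda$ is proportional to $\alpha_i$ and orthogonal to $\rho$, so it is zero. Thus
$\ker(1+s_iw_0)\subset\ker(1+w_0)$. Each further reflection increases the dimension of the kernel by at most one.
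Hence $\dim\ker(1+w)\le\dim\ker(1+w_0)+k-1$, which gives $d_w>d$.

\end{document}
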